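\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Signed quivers and isotropic flags]{Signed quivers, isotropic flags,\\
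and root systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove an analogue of Kac's theorem for arbitrary signed quivers equipped with
isotropic flags, and for orthogonal and symplectic parabolic bundles on the projective
line. The dimensions of the indecomposable objects are obtained by symmetrizing the
positive roots. The symmetrization depends on a sign attached to each self-dual real
root, and we compute this sign. In particular, we find the dimensions of the
indecomposable objects in all multiple flag varieties of the orthogonal and symplectic
groups.
\end{abstract}
\maketitle

\section{Introduction.}

Let $\kk$ be an algebraically closed field of characteristic different from 2. For a
finite quiver $Q$ we write $Q_0$ for its vertices, $Q_1$ for its arrows, and
$\varphi:t\varphi\to h\varphi$ for an arrow. Loops and oriented cycles are allowed.
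Kac's theorem \cite{kac} identifies the dimensions of the indecomposable representations
of $Q$ with the positive roots of $Q$. Since a flag is a chain of injective maps, the
theorem also applies to tuples of flags in a vector space. Crawley-Boevey \cite{cb}
proved its analogue for parabolic bundles on $\mathbf P^1$. All these results concern
general linear groups.

Orthogonal and symplectic groups enter through the symmetric quivers of Derksen and
Weyman \cite{dw} and the more general signed quivers of Shmelkin \cite{sh}. To each
positive root $\beta$ Shmelkin assigns a vector $\overline\beta$, which is either $\beta$
or the sum of $\beta$ and its dual. He checks case by case that for the finite and tame
signed quivers with an admissible involution the vectors $\overline\beta$ are the
dimensions of the indecomposable symmetric representations, with uniqueness for the real
roots of the resulting root system \cite[Theorems 7.3 and 8.11]{sh}.

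In this theory flags no longer come for free. Isotropy is a quadratic condition, so a
tuple of isotropic flags is not described by a signed quiver. The finite types of such
tuples were classified by Magyar, Weyman and Zelevinsky \cite{mwz} in the symplectic case
and by Matsuki \cite{ma} in the orthogonal case, and triples of isotropic subspaces of a
symplectic space are treated in \cite{hlw}. For principal bundles there are counting
formulas \cite{jy,nam}, which use a different notion of indecomposability.

We extend Shmelkin's theorem to all signed quivers with any number of isotropic flags,
and to orthogonal and symplectic parabolic bundles on $\mathbf P^1$ (Theorem \ref{main}).
A flag may lie in a sum of several spaces of the quiver, so Lagrangian relations are
included. Nothing is assumed about the representation type or the involution. The
dimensions of the indecomposable symmetric objects are again vectors $\overline\beta$,
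but flags change the answer in two ways. First, the parity conditions which define
$\overline\beta$ in \cite{sh} are not sufficient: a self-dual real root has a sign, which
we compute in \ref{sign}. Secondly, uniqueness fails and has to be replaced by a count of
roots. For flags in a single space the sign is given by a simple rule (\ref{star}):
a self-dual real root is orthogonal if its rank is odd and symplectic if its rank is even.

In the presence of flags the duality does not permute the simple roots, and the usual
reduction to the fundamental domain does not respect it. We reflect instead in arbitrary
exceptional objects (\ref{reflect}), and show that the canonical decomposition supplies
enough of them (\ref{descent}). Reflections in exceptional modules go back to Ringel
\cite{ri}, and our description of self-dual objects over a quotient category is modelled
on algebraic surgery \cite{ra}. The canonical decomposition, and the idea of proving
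existence by counting over finite fields, are due to Kac. We do not determine the number
of parameters of the indecomposable symmetric objects.

\section{Signed quivers with flags and parabolic bundles.}

We use signed quivers in their unfolded form, denoted by $\widetilde Q$ in \cite{sh}.

\begin{definition}
A {\it signed quiver} is a finite quiver $S$ with an involution $*$ of $S_0$ and $S_1$
such that $t(\varphi^*)=(h\varphi)^*$, and a $*$-invariant function
$\sigma:S_0\cup S_1\to\{\pm1\}$. A {\it leg} $j$ of $S$ consists of an integer $w_j\ge2$,
a sign $\sigma(j)$, a non-empty finite set $B_j$ with an involution $*$, an equivariant
map $h:B_j\to S_0$, and signs $c_b$, $b\in B_j$, such that
$c_bc_{b^*}\sigma(hb)=\sigma(j)$.
\end{definition}

\begin{definition}\label{flagged}
Fix $S$ and a finite, possibly empty, set of legs. A {\it flagged representation} is a
finite-dimensional representation $V$ of $S$ together with flags
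$$0=V_{j,0}\subseteq V_{j,1}\subseteq\dots\subseteq V_{j,w_j}=\bigoplus_{b\in B_j}V(hb).$$
It is {\it symmetric} if it is endowed with perfect pairings
$\omega:V(i)\times V(i^*)\to\kk$ such that
$$\omega(x,y)=\sigma(i)\,\omega(y,x),\qquad
\omega(V(\varphi)x,y)=\sigma(\varphi)\,\omega(V(\varphi^*)y,x),$$
and $V_{j,r}^\perp=V_{j,w_j-r}$ for the $\sigma(j)$-symmetric form
$\sum_bc_b\,\omega(x_b,y_{b^*})$.
\end{definition}

\begin{example}\label{single}
Without legs these are the symmetric representations of \cite{sh}. If $S$ is one vertex
without arrows and each $B_j$ is a point, they are the tuples of isotropic flags in an
orthogonal or symplectic space. A leg with $w_j=2$ and with $B_j$ consisting of two fixed
points gives a Lagrangian relation between two such spaces.
\end{example}

\begin{definition}\label{bundle}
Fix finitely many distinct points $x_j\in\mathbf P^1$, integers $w_j\ge2$, a line bundle
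$L$ and a sign $\sigma$. A {\it parabolic bundle} is a vector bundle $V$ with flags
$0=V_{j,0}\subseteq\dots\subseteq V_{j,w_j}=V|_{x_j}$. It is {\it symmetric} if it is
endowed with a non-degenerate $\sigma$-symmetric form $V\otimes V\to L$ such that
$V_{j,r}^\perp=V_{j,w_j-r}$.
\end{definition}

We treat the two settings together. Let $\cE$ be the category of flagged representations
or of parabolic bundles. It lies in a hereditary abelian category $\cH$ with
finite-dimensional spaces $\Hom$ and $\Ext=\Ext^1$. In the first case $\cH$ consists of
the representations of the quiver $Q$ obtained by adding to $S$ the chains
$(j,1)\to\dots\to(j,w_j-1)$ and the arrows $(j,w_j-1)\to hb$, $b\in B_j$; we put
$\rk V=\sum_{i\in S_0}\dim V(i)$. In the second case $\cH$ consists of the coherent
sheaves on a weighted projective line \cite{gl,cb}, and $Q$ denotes the star-shaped
quiver with arms of lengths $w_j-1$. Let $\cT\subset\cH$ consist of the objects of rank
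0. Then $\cE$ consists of the objects with no non-zero subobject in $\cT$.

The {\it dimension}, or class, $[V]$ is the image of $V$ in $\Lambda=\mathbf Z^{Q_0}$ for
quivers and in $\Lambda=\mathbf Z^{Q_0}\oplus\mathbf Z\partial$ for bundles; the
coefficient of $\partial$ is the degree. Non-zero objects of $\cH$ have non-zero classes.
We write $\langle\ ,\ \rangle=\dim\Hom-\dim\Ext$ for the Euler form,
$(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$,
$q(\alpha)=\langle\alpha,\alpha\rangle$, and $r_\rho\alpha=\alpha-(\alpha,\rho)\rho$.
One has $\langle\alpha,\partial\rangle=-\langle\partial,\alpha\rangle=\rk\alpha$.

Let $\Delta_+\subset\Lambda$ be the set of vectors of positive rank whose component in
$\mathbf Z^{Q_0}$ is a root of $Q$. Such a root is {\it real} if $q=1$ and {\it imaginary}
if $q\le0$. Positive multiples of imaginary roots are roots, and the Weyl group preserves
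the set of positive imaginary roots.

\begin{theorem}[\cite{kac,cb}]\label{kac}
The classes of the indecomposable objects of $\cE$ are the elements of $\Delta_+$. For a
real root the indecomposable object is unique up to isomorphism.
\end{theorem}

The category $\cE$ has an exact duality $D$. For quivers,
$$DV(i)=V(i^*)^*,\qquad DV(\varphi)=\sigma(\varphi)\sigma(t\varphi)V(\varphi^*)^\top,$$
and $(DV)_{j,r}$ is the annihilator of $V_{j,w_j-r}$ under the pairing
$\sum_bc_bf_b(y_{b^*})$. For bundles, $DV=V^*\otimes L$ with the annihilator flags. We
identify $V$ with $DDV$ by the evaluation map multiplied by $\sigma(i)$, respectively by
$\sigma$. A {\it form of sign $\pm$} on $V$ is an isomorphism $J:V\to DV$ with
$DJ=\pm J$. The symmetric objects are precisely the objects with a form of sign $+$.
Forms of sign $-$ correspond to the opposite choice of all signs $\sigma$, so whatever we
prove for one sign holds for the other.

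\begin{proposition}\label{derived}
{\bf 1.} We have $\Ext(\cE,\cT)=0$. Each object of $\cH$ is a direct sum of objects of
$\cE$ and $\cT$, and is a quotient of an object of $\cE$.

{\bf 2.} $D$ extends to a triangulated duality of $\cD=D^b(\cH)$, and
$D\cT\subseteq\cT[-1]$.
\end{proposition}
\begin{proof}
{\bf 1.} For bundles see \cite{gl}. For quivers no arrow leads from $S$ to a chain, so
$\Ext(V,T)$ for $T\in\cT$ is computed on the chains, where $V\in\cE$ is projective. Hence
the maximal subobject of rank 0 of any object splits off. To cover $T$, take its
projective cover on the chains and embed the last spaces into large spaces $V(hb)$.

{\bf 2.} As $\cE$ is closed under subobjects and extensions, {\bf 1} gives
$D^b(\cE)=\cD$, and we apply $D$ to complexes. If $0\to V\to V'\to T\to0$ with
$V,V'\in\cE$ and $T\in\cT$, then $DV'\to DV$ is injective, because $\Hom(T,\cE)=0$.
Its cokernel has rank 0.
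\end{proof}

Let $\theta$ be the involution of $\Lambda$ induced by $D$. It acts by $*$ on $S_0$,
reverses the sequence of jumps of each flag, and replaces the degree $d$ by
$\rk\cdot\deg L-d$. It preserves the rank, and
$\langle\theta\alpha,\theta\beta\rangle=\langle\beta,\alpha\rangle$. By \ref{derived},
\begin{equation}\label{tors}
\text{if $0\ne T\in\cT$, then $\theta[T]$ is not the class of an object of $\cH$.}
\end{equation}

\begin{definition}
A vector $\gamma=\theta\gamma$ is {\it sign-matched} if $\gamma_i$ is even whenever
$i=i^*$ and $\sigma(i)=-1$; for bundles we require $\rk\gamma$ to be even if $\sigma=-1$.
For $\gamma=\theta\gamma$ put
$$\ell(\gamma)=\sum_{i=i^*}\sigma(i)\gamma_i
+\sum_{\varphi=\varphi^*}\sigma(\varphi)\gamma_{t\varphi}
-\sum_j\sigma(j)\gamma_{j,\lfloor w_j/2\rfloor}$$
for quivers, and
$\ell(\gamma)=\sigma\cdot(\rk\gamma-\sum_j\gamma_{j,\lfloor w_j/2\rfloor})$ for bundles.
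\end{definition}

The sign-matched vectors form a lattice containing all $\alpha+\theta\alpha$. For the
class $\gamma$ of an object of $\cE$, let $\fM(\gamma)$ be the algebraic stack of objects
of $\cE$ of this class, and $\fM^\pm(\gamma)$ the stack of such objects with a form of
sign $\pm$.

\begin{proposition}\label{stack}
{\bf 1.} $\fM(\gamma)$ is smooth and irreducible of dimension $-q(\gamma)$, with tangent
spaces $\Ext(M,M)$.

{\bf 2.} $\fM^\pm(\gamma)$ is empty or smooth of dimension
$(\pm\ell(\gamma)-q(\gamma))/2$. Its tangent space at $(M,J)$ is the fixed space of the
involution of $\Ext(M,M)$ which sends a first order deformation to its dual.

{\bf 3.} $\fM^+(\gamma)$ is non-empty if and only if $\gamma$ is sign-matched.
\end{proposition}
\begin{proof}
For quivers the stacks are quotients of products of vector spaces and flag varieties.
For bundles they are flag fibrations over the stacks of bundles, without or with a form.
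The latter are smooth, of dimension minus that of the structure group, and vector bundles
of given rank and degree form an irreducible stack. In dimension $n$ the $\eta$-symmetric
forms constitute a space of dimension $(n^2+\eta n)/2$, and the isometry group of a
non-degenerate one has dimension $(n^2-\eta n)/2$. The self-orthogonal flags of a given
type form a variety of dimension $(f-\eta m)/2$, where $f$ is the dimension of the
variety of all flags of this type and $m$ is that of the largest isotropic member.
Summing gives the dimension formula. If $J$ extends to an isomorphism between a
deformation and its dual, then averaging makes the extension a form; this gives the
tangent space.

In {\bf 3} necessity is clear. For sufficiency take zero maps $V(\varphi)$, respectively
a sum of copies of $\mathcal O\oplus L$ or of a square root of $L$, and choose any
isotropic flags.
\end{proof}

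\section{Indecomposable symmetric objects.}

Call a non-zero symmetric object {\it $\perp$-indecomposable} if it is not an orthogonal
sum of two non-zero ones. The word {\it indecomposable} alone will refer to the underlying
object. A form induces an involution $a\mapsto a^*$ on $\End M$ and on
$\overline{\End}\,M=\End M/\rad$. The next lemma is known (\cite{qss,dw,mwz},
\cite[\S4]{sh}); we recall the proof because we need it in $\cD$ as well as in $\cE$.

\begin{lemma}\label{types}
{\bf 1.} Isomorphic symmetric objects are isometric.

{\bf 2.} An indecomposable $W\cong DW$ has forms of exactly one sign, called its sign.

{\bf 3.} The $\perp$-indecomposable objects are the indecomposable objects of sign $+$
and the hyperbolic objects $W\oplus DW$ for all other indecomposable $W$. Whether $M$ is
$\perp$-indecomposable depends only on the algebra with involution $\overline{\End}\,M$.
\end{lemma}
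\begin{proof}
{\bf 1.} For two forms $J,J'$ of sign $+$ the element $J^{-1}J'$ is self-adjoint. It has
a square root which is a polynomial in it, and this is an isometry.

{\bf 2.} If $J:W\to DW$ is invertible, so is one of $J\pm DJ$, as $\End W$ is local. The
ratio of two forms of opposite signs would be invertible and skew, whereas $*$ is trivial
on $\overline{\End}\,W=\kk$.

{\bf 3.} Orthogonal splittings correspond to self-adjoint idempotents, and these lift
modulo the radical. A semisimple algebra with no self-adjoint idempotents except $0,1$ is
$\kk$, or $\kk^2$ with the exchange involution, or $M_2(\kk)$ with the symplectic one.
So a $\perp$-indecomposable object is $W$ or $W\oplus DW$ with $W$ indecomposable. By
{\bf 1} and the Krull--Schmidt theorem, $W\oplus DW$ splits orthogonally exactly when $W$
has sign $+$.
\end{proof}

For two families $X_z,Y_z$ in $\cE$ over a smooth variety, $\Hom(X_z,Y_z)$ is locally the
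kernel of a map of vector bundles, compatibly with base change. Therefore
\begin{equation}\label{lift}
\begin{gathered}
\text{if $\dim\Hom(X_z,Y_z)$ is constant near $z_0$, then each map $X_{z_0}\to Y_{z_0}$}\\
\text{extends to the first order in every direction.}
\end{gathered}
\end{equation}
Call a point $M$ of $\fM(\gamma)$ or of $\fM^+(\gamma)$ {\it generic} if $\dim\End M$ is
minimal on that stack. Call $X,Y$ {\it Ext-orthogonal} if $\Ext(X,Y)=\Ext(Y,X)=0$, and
{\it disjoint} if in addition $\Hom(X,Y)=\Hom(Y,X)=0$. A {\it brick} is an object with
$\End=\kk$, and an {\it exceptional} object is a brick without self-extensions.

\begin{lemma}\label{generic}
At a generic point $M$ of either stack, each tangent vector $\xi\in\Ext(M,M)$ commutes
with $\End M$. The summands of a direct, respectively orthogonal, decomposition of $M$
are Ext-orthogonal.
\end{lemma}
\begin{proof}
The first claim is (\ref{lift}). So if $M=M_1\oplus M_2$, the component of $\xi$ in
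$\Ext(M_1,M_2)$ vanishes. But this component can be prescribed arbitrarily. For $\fM^+$
the reason is that the involution exchanges $\Ext(M_1,M_2)$ and $\Ext(M_2,M_1)$.
\end{proof}

By irreducibility, on a dense open part of $\fM(\gamma)$ the classes of the
indecomposable summands are constant. They form Kac's {\it canonical decomposition} of
$\gamma$. By \ref{generic} these summands are pairwise Ext-orthogonal.

\begin{proposition}\label{canon}
{\bf 1.} If $X,Y\in\cE$ are Ext-orthogonal, the canonical decomposition of $[X]+[Y]$ is
the union of those of $[X]$ and $[Y]$.

{\bf 2.} A real root $\rho$ in the canonical decomposition of $\gamma$ is the class of an
exceptional object, and $\langle\rho,\gamma\rangle>0$, $\langle\gamma,\rho\rangle>0$.

{\bf 3.} If $\gamma\in\Delta_+$ and its canonical decomposition $\beta_1+\dots+\beta_m$
has $m\ge2$ terms, all imaginary, then they are proportional to $\gamma$, and
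$q(\gamma)=0$.
\end{proposition}
\begin{proof}
{\bf 1.} The direct sum map is surjective on tangent spaces at $(X,Y)$, hence dominant.

{\bf 2.} By {\bf 1}, the general object of class $\rho$ is indecomposable. By \ref{kac}
it is a single open point $E$, so $\dim\End E=q(\rho)=1$ and $E$ is exceptional. It is a
summand of the general object of class $\gamma$ and is Ext-orthogonal to that object.

{\bf 3.} We have $\langle\beta_a,\beta_b\rangle\ge0$ for $a\ne b$. Work modulo
$\partial$, and apply an element of the Weyl group which takes $\beta_1$ to a vector $u$
of the fundamental domain. Let $x\ge0$ be the image of $\beta_b$, $b\ne1$. Then
$(u,x)\le0$, so $\langle\beta_1,\beta_b\rangle=0$ and $u$ is orthogonal to the simple
roots in the support of $x$. Thus this support contains no vertex which lies outside the
support of $u$ and is adjacent to it. This holds for all $b\ne1$, and the image of
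$\gamma$ has connected support. So $x$ is supported inside the support of $u$, and
summing over the arrows of the latter we get
$$0\ge 2q(x)=\sum_\varphi u_{t\varphi}u_{h\varphi}
\Bigl(\frac{x_{t\varphi}}{u_{t\varphi}}-\frac{x_{h\varphi}}{u_{h\varphi}}\Bigr)^2.$$
Hence $x$ is proportional to $u$, and $q(u)=0$. For bundles this gives
$\beta_b=c\beta_1+c'\partial$, and $\langle\beta_1,\beta_b\rangle=0$ forces $c'=0$.
\end{proof}

\section{Algebras with involution.}

Let $A$ be a finite-dimensional algebra with a $\kk$-linear involutive anti-automorphism
$*$, and let $(C_y)$ be a finite family of finite-dimensional $A$-modules. For a family
$K$ of subspaces $K_y\subseteq C_y$ put
$$A_K=\{a\in A\mid aK_y\subseteq K_y,\ a^*K_y\subseteq K_y\text{ for all }y\}.$$

\begin{lemma}\label{count}
For each $K$ there is a family $K'$ with $\dim K'_y=\dim C_y-\dim K_y$ such that
$A_K/\rad$ and $A_{K'}/\rad$ are isomorphic as algebras with involution.
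\end{lemma}
\begin{proof}
For fixed dimensions this is a first order statement about $\kk$. By the Lefschetz
principle it suffices to prove it over the algebraic closures of the finite fields of odd
order. Since these fields are perfect, it suffices to prove it over such a finite field.

For a $*$-stable subalgebra or ideal $B$, let $\nu(B)$ be the number of nilpotent
$x\in B$ with $x^*=-x$. Write $B^\Sigma$ for the centralizer of $\Sigma$ in $B$. Let $B$
be a $*$-stable subalgebra with radical $R$, and let $\Sigma\subseteq B$ be a semisimple
$*$-stable subalgebra; all subalgebras contain 1. We claim that there are $*$-stable
subalgebras $\Sigma'\supseteq\Sigma$ with $B=\Sigma'\oplus R$, and that the sum over them
satisfies
\begin{equation}\label{nu}
\nu(B^\Sigma)=\sum_{\Sigma'}\nu\bigl((\Sigma')^\Sigma\bigr)\,\nu(B^{\Sigma'}).
\end{equation}
By the Wedderburn--Malcev theorem, subalgebras complementary to $R$ and containing
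$\Sigma$ exist and are conjugate under $1+R$. Since this conjugation is trivial modulo
$R$, they form one orbit of $1+R^\Sigma$, with stabilizers $1+R^{\Sigma'}$. Their number
is odd, so one of them is $*$-stable (cf. \cite{ta}). The elements which carry one
$*$-stable complement to another form a set of odd size, so one of them is fixed by
$u\mapsto(u^*)^{-1}$. Thus the $*$-stable complements form one orbit of the group
$\{u\in1+R^\Sigma\mid u^*u=1\}$. By the Cayley transform this group has order
$\nu(R^\Sigma)$. So the sum in (\ref{nu}) has $\nu(R^\Sigma)/\nu(R^{\Sigma'})$ terms.
Finally,
$\nu(B^\Sigma)=\nu((\Sigma')^\Sigma)\nu(R^\Sigma)$ and
$\nu(B^{\Sigma'})=\nu(R^{\Sigma'})$, which proves the claim.

For a semisimple $*$-stable $\Sigma\subseteq A$, let $K$ run through the families of
dimension $d=(d_y)$ and put
$$f_d(\Sigma)=\sum_{K:\ \Sigma\subseteq A_K}\nu(A_K^\Sigma),\qquad
g_d(\Sigma)=\sum_{K:\ A_K=\Sigma\oplus\rad A_K}\nu(A_K^\Sigma).$$
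By (\ref{nu}),
$f_d(\Sigma)=\sum_{\Sigma'\supseteq\Sigma}\nu((\Sigma')^\Sigma)g_d(\Sigma')$. This system
is unitriangular, and its coefficients do not depend on $d$.

On the other hand, $f_d(\Sigma)$ is the sum, over the skew nilpotent $x\in A^\Sigma$, of
the number of families of dimension $d$ stable under $\Sigma$ and $x$. The polynomial
ring $\Sigma[z]$ is a product of matrix algebras over polynomial rings in one variable
over fields, and a finite module over such a polynomial ring is isomorphic to its dual.
So a finite $\Sigma[z]$-module has as many submodules of a given dimension as of that
codimension. Hence $f_d=f_{c-d}$, where $c=(\dim C_y)$, and consequently $g_d=g_{c-d}$.
As $\nu\ge1$, the Lemma follows by taking for $\Sigma$ a $*$-stable complement to the
radical of the given $A_K$.
\end{proof}

\section{Reflections.}

Let $\mathbf E$ be a finite set of pairwise disjoint exceptional objects of $\cE$, and let
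$s$ be the product of the commuting reflections $r_{[E]}$, $E\in\mathbf E$. Put
$I=\{E[n]\mid E\in\mathbf E,\ n\in\mathbf Z\}$. The finite sums of objects of $I$ form a
semisimple triangulated subcategory $\cY\subset\cD$. Call an object {\it reduced} if it
has no summand in $I$. The quotient functor $p:\cD\to\cD/\cY$ has fully faithful left and
right adjoints $p_!,p_*$, given by the mutation triangles \cite{bo}
$$p_!pM\to M\to\bigoplus_{Y\in I}\Hom(M,Y)^*\otimes Y,\qquad
\bigoplus_{Y\in I}\Hom(Y,M)\otimes Y\to M\to p_*pM.$$
We have $\Hom(p_!N,\cY)=0=\Hom(\cY,p_*N)$. The triangles show that for $M\in\cH$
\begin{equation}\label{degrees}
\text{$p_!pM$ has cohomology in degrees $0,1$, and $p_*pM$ in degrees $-1,0$.}
\end{equation}

\begin{proposition}\label{reflect}
Let $M\in\cD$ be reduced.

{\bf 1.} If $M$ is indecomposable, there is a reduced indecomposable $M'$ with
$pM'\cong pM$ and $[M']=s[M]$.

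{\bf 2.} If $\mathbf E$ is $D$-stable and $M$ is symmetric, there is a reduced symmetric
$M'$ with $pM'\cong pM$, $[M']=s[M]$, and $\overline{\End}\,M'\cong\overline{\End}\,M$ as
algebras with involution.
\end{proposition}
\begin{proof}
For $N\in\cD/\cY$ let $C=C(N)\in\cY$ be the cone of $p_!N\to p_*N$. It is functorial in
$N$, because $\Hom(p_!N[1],\cY)=0$. Subobjects of $C$ in $\cY$ are families of subspaces
in the $\End N$-modules $C_Y=\Hom(Y,C)=\Hom(Y,p_!N[1])$, $Y\in I$, almost all of which
are zero.

A {\it lift} of $N$ is an object $X$ with an isomorphism $pX\cong N$. It gives maps
$p_!N\to X\to p_*N$. The cone $K$ of the first map lies in $\cY$ and maps to $C$. In the
exact sequence $\Hom(Y,X)\to\Hom(Y,K)\to C_Y$ the first map vanishes exactly when all
compositions $Y\to X\to Y$ do. So $X$ is reduced if and only if $K\to C$ is injective.
Conversely, any $K\subseteq C$ comes from a reduced lift, the cone of $K[-1]\to p_!N$.

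Completing morphisms of triangles, we see that $f:N_1\to N_2$ comes from a morphism of
reduced lifts if and only if $C(f)K_1\subseteq K_2$. A morphism between reduced objects
which is killed by $p$ factors through $\cY$, so it lies in the radical. Hence the
reduced lifts of $N$, up to isomorphism, correspond to the subobjects $K\subseteq C$,
and $\End X$ maps onto the stabilizer of $K$ in $\End N$ with nilpotent kernel.

For $E\in\mathbf E$ we have $([p_!N],[E])=-\langle[E],[C]\rangle$. Therefore
$s[p_!N]=[p_!N]+[C]$, and
\begin{equation}\label{class}
[X]=[p_!N]+[K],\qquad s[X]=[p_!N]+[C]-[K].
\end{equation}
Take $N=pM$. Part {\bf 1} follows from (\ref{class}) and Lemma \ref{count}, applied to
the algebra $\End N\times(\End N)^{op}$ with the exchange involution, acting through its
first factor.

For {\bf 2}, note that $D$ descends to $\cD/\cY$ and exchanges $p_!$ and $p_*$. So
$C(DN)\cong D(C[-1])$. With $Y'=D(Y[-1])$ this reads $C(DN)_{Y'}\cong C_Y^*$, naturally
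in $N$. If a reduced lift $X$ corresponds to $K$, then the cone of $X\to p_*N$ is $C/K$
by the octahedral axiom. So the lift $DX$ of $DN$ corresponds to the annihilator of $K$.

The form of $M$ induces a form $J_N$ on $N$. It identifies $C_{Y'}$ with $C_Y^*$, so that
$a\in A=\End N$ acts on $C_{Y'}$ by the transpose of $a^*$. It also makes the dual of a
lift of $N$ a lift of $N$. Since $DJ_N=J_N$, this operation on lifts is an involution.
The map $Y\mapsto Y'$ sends $E[n]$ to $(DE)[1-n]$, so it exchanges
$I_0=\{E[n]\mid n\le0\}$ with its complement. Thus a self-dual reduced lift is given by
an arbitrary family $K=(K_Y)_{Y\in I_0}$, completed by $K_{Y'}=K_Y^\perp$, and its
stabilizer is $A_K$.

The object $M$ is such a lift. Lemma \ref{count} gives another one, $M'$, and
$[M']=s[M]$ by (\ref{class}). There is an isomorphism $J':M'\to DM'$ over $J_N$. The map
$(J'+DJ')/2$ differs from it by a radical morphism, so it is a form on $M'$ over $J_N$.
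Therefore $\End M'\to A_{K'}$ respects the involutions, which completes the proof.
\end{proof}

\begin{definition}
Let $E\in\cE$ be exceptional of class $\rho$. If $E\cong DE$, we call $s=r_\rho$ an
{\it elementary reflection} of the first kind. If $E$ and $DE$ are disjoint, we call
$s=r_\rho r_{\theta\rho}$ an elementary reflection of the second kind.
\end{definition}

For $\gamma=\theta\gamma$ we have
\begin{equation}\label{shift}
s\gamma-\gamma\in\mathbf Z(\rho+\theta\rho),
\end{equation}
because $(\gamma,\rho)=2\langle\gamma,\rho\rangle$ for the first kind and
$(\gamma,\rho)=(\gamma,\theta\rho)$ for the second. In particular, $s$ preserves the
sign-matched vectors.

\begin{corollary}\label{up}
Let $s$ be elementary, and let $M\in\cE$ be $\perp$-indecomposable and reduced with
respect to $\{E,DE\}$.

{\bf 1.} If $M$ is indecomposable, then $s[M]$ is the class of an indecomposable object
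of $\cE$ of sign $+$.

{\bf 2.} If $\rk s[M]>0$, then $s[M]$ is the class of a $\perp$-indecomposable object
of $\cE$.
\end{corollary}
\begin{proof}
By \ref{types} we only have to show that the object $M'$ of \ref{reflect}.2 lies in
$\cE$. An indecomposable object of $\cD$ belongs to some $\cE[n]$ or $\cT[n]$, and its
dual to $\cE[-n]$ or $\cT[-n-1]$ respectively. This settles the case where $M'$ is
indecomposable. Otherwise $M'=W[n]\oplus D(W[n])$ with $W\in\cH$ indecomposable.
Positivity of the rank shows that $W\in\cE$ and $n$ is even. As $p_*pW[n]$ is a non-zero
summand of $p_*pM$, (\ref{degrees}) gives $|n|\le1$.
\end{proof}

\begin{lemma}\label{descent}
Let $\gamma=\theta\gamma\in\Delta_+$, and suppose that the canonical decomposition of
$\gamma$ contains a real root $\rho\ne\gamma$. Then $\rho$ defines an elementary
reflection $s$ such that $s\gamma\in\Delta_+$ and $\rk s\gamma<\rk\gamma$.
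\end{lemma}
\begin{proof}
Let $E$ be the exceptional object of class $\rho$. As $D$ acts on $\fM(\gamma)$, both $E$
and $DE$ are summands of the general object. So they are Ext-orthogonal and play the same
role. Let $M$ be indecomposable of class $\gamma$. By \ref{canon}.2, $\Hom(E,M)$ and
$\Hom(M,E)$ are non-zero.

Take $\mathbf E=\{E\}$, or $\mathbf E=\{E,DE\}$ if these two objects are disjoint. We
claim that for either choice $s\gamma$ is the class of an indecomposable object of $\cH$.
Write the object $M'$ of \ref{reflect}.1 as $W[n]$, $W\in\cH$. If $M$ were a quotient of
a sum of objects of $\mathbf E$, some composition $E\to M\to E$ would be non-zero, and
$E$ would split off. So $H^0(p_*pM)\ne0$, and $n\in\{-1,0\}$ by (\ref{degrees}). Likewise
$M$ does not embed into such a sum, so $H^0(p_!pM)\ne0$ and $n\in\{0,1\}$. This proves
the claim.

If $E\cong DE$, or if $E$ and $DE$ are disjoint, we obtain an elementary $s$. The vector
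$s\gamma$ is $\theta$-fixed, so it lies in $\Delta_+$ by the claim and (\ref{tors}). The
rank drops because $(\gamma,\rho)>0$.

It remains to exclude the case $E\not\cong DE$ and, say, $\Hom(E,DE)\ne0$. By the lemma
of Happel and Ringel \cite[4.1]{hr}, a non-zero map $X\to Y$ between indecomposable
objects of $\cH$ with $\Ext(Y,X)=0$ is injective or surjective. As $E,DE\in\cE$ have the
same rank, every non-zero map between them is injective. So $\Hom(DE,E)=0$, since $E$ is
a brick, and there is an exact sequence $0\to E\to DE\to T\to0$ with $T\in\cT$. Then
$\langle\theta\rho,[T]\rangle=1$, and for $\kappa=r_{\theta\rho}\gamma$ we get
$$\langle\kappa,[T]\rangle=\langle\gamma,\theta\rho-\rho\rangle-(\gamma,\theta\rho)
=-\langle\gamma,\rho\rangle-\langle\theta\rho,\gamma\rangle<0.$$
By the claim, both $\kappa$ and $\theta\kappa=r_\rho\gamma$ are classes of indecomposable
objects of $\cH$. The first object is not in $\cE$, because $\Ext(\cE,T)=0$. So it lies
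in $\cT$, contrary to (\ref{tors}).
\end{proof}

\section{Imaginary roots.}

We now treat the imaginary roots to which Lemma \ref{descent} does not apply. Recall the
following fact (see \cite[\S1]{ck}). Suppose that there are no non-zero maps between
distinct bricks $P_1,\dots,P_r\in\cH$, and that $(\dim\Ext(P_i,P_{i'}))$ is the matrix of
a cyclic permutation. Then the objects filtered by the $P_i$ form an abelian category, a
{\it tube}. Its indecomposable objects are uniserial, with factors following the cycle,
and there is exactly one with any given top and length. We call $r$ consecutive factors
a {\it period}.

\begin{proposition}\label{base}
Let $\gamma\in\Delta_+$ be sign-matched, and suppose that its canonical decomposition
contains no real root. Then there is a $\perp$-indecomposable object of class $\gamma$.
If $q(\gamma)\ne0$, every generic point of $\fM^+(\gamma)$ is such an object.
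\end{proposition}
\begin{proof}
Split a generic point of $\fM^+(\gamma)$ into $\perp$-indecomposable objects $M_a$, and
assume that there are at least two. By \ref{generic} and \ref{canon}, $q(\gamma)=0$ and
the classes $[M_a]$ are proportional to $\gamma$. Being Ext-orthogonal, the $M_a$ are
therefore disjoint.

{\bf 1.} {\it Each $M_a$ lies in one tube or in a product of two.} Let $\cR$ consist of
the objects disjoint from all $M_b$, $b\ne a$. As $\cH$ is hereditary, $\cR$ is closed
under kernels, cokernels and extensions. It contains $M_a$, and
$\langle[X],[M_a]\rangle=\langle[M_a],[X]\rangle=0$ for $X\in\cR$. In particular
$\Hom(M_a,T)=0$ for $T\in\cR\cap\cT$. By \ref{derived}.1, all quotients of $M_a$ in $\cR$
lie in $\cE$, and hence so do all its subquotients in $\cR$. Thus $M_a$ has a finite
composition series in $\cR$, and $D$ permutes its distinct factors $P_i\in\cE$.

Let $m_i>0$ be their multiplicities, and put $e_{ii'}=\dim\Ext(P_i,P_{i'})$. The
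vanishing of the Euler form gives
$$m_i=\sum_{i'}e_{ii'}m_{i'}=\sum_{i'}e_{i'i}m_{i'}.$$
No row or column of $(e_{ii'})$ is zero, and summing over $i$ shows that each has sum 1.
So this is a permutation matrix, and $m_i$ is constant on its cycles. Each cycle gives a
tube, and by \ref{types} there are at most two. If there are two, then $M_a=W\oplus DW$
with $W$ and $DW$ disjoint. In that case $[W]$ is proportional to $\gamma$ by
\ref{canon}, so $[W]=[DW]$. In both cases the class $\delta$ of a period is proportional
to $\gamma$. A uniserial object whose length is one period is a brick of class $\delta$.

{\bf 2.} {\it The class $\delta$ is the same for all these tubes.} A brick $G$ of class
$\delta$ has $\Ext(G,G)=\kk$. Hence there is a family of bricks $G_z$ of class $\delta$
over a smooth connected curve, which is non-trivial to the first order at each point. By
(\ref{lift}) and $q(\delta)=0$, each member is disjoint from all but finitely many
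others. By \ref{canon}.1, the canonical decomposition of $m\delta$ is
$\delta+\dots+\delta$. So $\delta$ is determined by the ray of $\gamma$. Write
$[M_a]=n_a\delta$ and $\gamma=n\delta$.

{\bf 3.} {\it Let $n$ be odd.} Choose $a$ with $n_a$ odd. By {\bf 1}, $M_a$ lies in a
single $D$-stable tube. Put $m=(n-n_a)/2$. If $M_a=W\oplus DW$, lengthen $W$ by $m$
periods to a uniserial $W'$. Each simple object of the tube occurs in $W'\oplus DW'$ with
the odd multiplicity $n$. So $W'\not\cong DW'$, and $W'\oplus DW'$ is the required object.

If $M_a$ is uniserial, lengthen it by $2m$ periods to $W'$, keeping the top and the
socle. Then $DW'$ has the same top and length as $W'$, so $W'$ has a form of some sign.
Let $X\subset W'$ be the subobject whose length is $m$ periods. The object
$X^\perp/X\cong M_a$ inherits a form of the same sign. So this sign is $+$, and $W'$ is
the required object.

{\bf 4.} {\it Let $n=2m$.} For $G=G_z$ let $G^{(r)}$ be the uniserial object of length
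$r$ in the tube generated by $G$. Then $D(G^{(r)})=(DG)^{(r)}$, and $G$ is recovered from
$G^{(r)}$ as the common kernel of its nilpotent endomorphisms. So if some $G=G_z$ is not
self-dual, we can take $G^{(m)}\oplus DG^{(m)}$.

Otherwise infinitely many non-isomorphic $G_z$ have the same sign $\eta$. The pairs
$(z,J)$, with $J$ a form of sign $\eta$ on $G_z$, constitute a variety which maps to
$\fM^\eta(\delta)$. Points of this stack with zero tangent space are open, so only
finitely many of them lie in the image. Hence some $G=G_z$ has a non-trivial first order
deformation in $\fM^\eta(\delta)$. By smoothness it extends over $\kk[x]/(x^r)$ for every
$r$. Regard the extension as an object over $\kk$. It has $r$ factors $G$, and the
extensions between consecutive factors do not split, so it is $G^{(r)}$. The coefficient
of $x^{r-1}$ in its form is a form of sign $\eta$ over $\kk$. If $\eta=+$ we take
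$G^{(2m)}$, and if $\eta=-$ we take $G^{(m)}\oplus DG^{(m)}$.
\end{proof}

\section{Dimensions of indecomposable symmetric objects.}

Let $\Phi$ be the set of $\theta$-fixed real roots in $\Delta_+$. By \ref{kac}, the
indecomposable object of class $\beta\in\Phi$ is self-dual. Denote its sign by
$\sgn\beta$. The next proposition computes it from the root system, by induction on the
rank. Note that $\Phi$ has only finitely many elements of each rank.

\begin{proposition}\label{sign}
Let $\beta\in\Phi$. If $0<\rk r_\rho\beta<\rk\beta$ for some $\rho\in\Phi$, then
$\sgn\beta=\sgn r_\rho\beta$. If there is no such $\rho$, then $\sgn\beta=\ell(\beta)$.
\end{proposition}
\begin{proof}
A self-dual exceptional object of sign $\eta$ is an open point of $\fM^\eta$ with
automorphism group $\{\pm1\}$. For an elementary reflection of the second kind,
$E\oplus DE$ is an open point of $\fM^+$ with automorphism group $\kk^*$. So
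\ref{stack}.2 gives
\begin{equation}\label{ell}
\ell(\rho)=\sgn\rho\ \text{ for the first kind},\qquad
\ell(\rho+\theta\rho)=0\ \text{ for the second kind}.
\end{equation}
Put $\sgn(-\beta)=\sgn\beta$. By \ref{up}.1, applied to both signs, an elementary
reflection permutes $\Phi\cup-\Phi$ and preserves $\sgn$. It maps $\Phi$ into $\Phi$,
except that a reflection $r_\rho$ of the first kind sends $\rho$ to $-\rho$.

If $\beta\in\Phi$ is not the class of an exceptional object, then Lemma \ref{descent}
applies to it, by \ref{canon}. So a sequence of elementary reflections, each lowering the
rank, takes $\beta$ to an exceptional class. It follows that $r_\rho$ is a product of
elementary reflections for every $\rho\in\Phi$, which proves the first statement.

Suppose that the sequence for $\beta$ contains a reflection of the first kind. Let
$r_{\rho'}$ be the earliest one, and let $w$ be the product of the preceding ones. Then
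$\rho=w^{-1}\rho'$ and $r_\rho\beta=w^{-1}r_{\rho'}w\beta$ lie in $\Phi$, and
$(\beta,\rho)=(w\beta,\rho')>0$. So under the hypothesis of the second statement all
reflections in the sequence are of the second kind. By (\ref{shift}) and (\ref{ell}) they
preserve $\ell$, and $\sgn\beta=\ell(\beta)$.
\end{proof}

\begin{definition}\label{bar}
For $\beta\in\Delta_+$ put $\overline\beta=\beta$ if $\beta$ is imaginary and
sign-matched, or if $\beta\in\Phi$ and $\sgn\beta=+1$. In all other cases put
$\overline\beta=\beta+\theta\beta$.
\end{definition}

\begin{theorem}\label{main}
Consider the flagged representations of any signed quiver with legs {\rm(\ref{flagged})},
or the parabolic bundles on $\mathbf P^1$ {\rm(\ref{bundle})}.

{\bf 1.} The set of dimensions of the $\perp$-indecomposable symmetric objects is
$\{\overline\beta\mid\beta\in\Delta_+\}$.

{\bf 2.} Suppose that all $\beta\in\Delta_+$ with $\overline\beta=\gamma$ are real. Then
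the isometry classes of $\perp$-indecomposable symmetric objects of dimension $\gamma$
are in bijection with the $\theta$-orbits of these roots.
\end{theorem}
\begin{proof}
We use \ref{kac} and \ref{types}. An indecomposable object of sign $+$ and class $\beta$
has $\overline\beta=\beta$. Let $W$ be any other indecomposable object, and let
$\beta=[W]$. Then either $\overline\beta=\beta+\theta\beta$, or $\beta$ is imaginary and
sign-matched. In the latter case $\beta+\theta\beta=2\beta$ is again a sign-matched
imaginary root. So all dimensions have the stated form.

Conversely, if $\overline\beta=\beta+\theta\beta$, then no indecomposable $W$ of class
$\beta$ has sign $+$, so $W\oplus DW$ is $\perp$-indecomposable. If
$\overline\beta=\beta$ is real, the indecomposable object of class $\beta$ has sign $+$.
These remarks and the uniqueness in \ref{kac} also prove {\bf 2}.

It remains to find a $\perp$-indecomposable object for each sign-matched imaginary root
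$\gamma\in\Delta_+$. We use induction on the rank. If the canonical decomposition of
$\gamma$ contains no real root, apply \ref{base}. Otherwise \ref{descent} and
(\ref{shift}) give an elementary $s$ such that $s\gamma$ is a sign-matched imaginary root
of smaller rank. Let $M$ be $\perp$-indecomposable of class $s\gamma$. It is reduced,
since otherwise it would be $E$ or $E\oplus DE$, and these have $q>0$. Now \ref{up}.2
gives a $\perp$-indecomposable object of class $s[M]=\gamma$.
\end{proof}

\section{Two special cases.}

In two cases the recursion \ref{sign} can be solved.

\begin{proposition}
Suppose that $S$ has no legs, and let $\beta\in\Phi$. Exactly one of the numbers
$\beta_i$ $(i=i^*)$ and $\beta_{t\varphi}$ $(\varphi=\varphi^*)$ is odd, and $\sgn\beta$
is the sign of the corresponding vertex or arrow.
\end{proposition}
\begin{proof}
The set of elementary reflections does not depend on $\sigma$. Apply (\ref{ell}) with all
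signs $+$. For an exceptional class in $\Phi$ it shows that one of these numbers is 1 and
the others are 0, so the statement holds by (\ref{ell}) for the given $\sigma$. For a
reflection of the second kind it shows that all these numbers vanish on
$\rho+\theta\rho$. So by (\ref{shift}) their parities are preserved by all elementary
reflections, as is $\sgn$.
\end{proof}

Thus, if there are neither legs nor fixed arrows, Definition \ref{bar} agrees with that
of \cite{sh}. By \cite[6.8, 6.9]{sh}, Theorem \ref{main} then gives the conclusion of
\cite[Corollary 6.10]{sh} without its hypothesis, and in particular
\cite[Theorems 7.3 and 8.11]{sh}.

\begin{theorem}\label{star}
Consider tuples of flags in one space {\rm(\ref{single})}, or parabolic bundles with
$L=\mathcal O$. Let $\gamma=\theta\gamma\in\Delta_+$.

{\bf 1.} If $\rk\gamma$ is odd, some indecomposable object of class $\gamma$ is
orthogonal.

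{\bf 2.} If $\rk\gamma$ is even and $q(\gamma)\ne0$, some indecomposable object of class
$\gamma$ is symplectic.

\noindent Consequently, in the symplectic case $\overline\beta=\beta$ exactly for the
$\theta$-fixed roots of even rank. In the orthogonal case $\overline\beta=\beta$ exactly
for the $\theta$-fixed roots which are imaginary or of odd rank.
\end{theorem}
\begin{proof}
Repeating the middle member of a flag if necessary, we may assume that all $w_j$ are odd.
Let $\varepsilon$ be the class of rank 1, and of degree 0 for bundles, whose flags jump
in the middle. It is exceptional and orthogonal. For $\theta$-fixed $\alpha$ the Euler
form gives
$$\tfrac12(\alpha,\varepsilon)=\rk\alpha-\sum_j\alpha_{j,\lfloor w_j/2\rfloor}
=\sigma\,\ell(\alpha).$$
Let $\beta\in\Phi$ be exceptional and different from $\varepsilon$. Then
$r_\beta\varepsilon$ has positive rank by \ref{up}.1, so $(\beta,\varepsilon)\le0$. By
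(\ref{ell}), $\beta$ is symplectic, hence of even rank. Elementary reflections preserve
the sign and the parity of the rank, so {\bf 1} and {\bf 2} hold for all real roots. This
gives the description of $\overline\beta$. For imaginary roots {\bf 1} follows from
\ref{main}, since hyperbolic objects have even rank.

Let $\rk\gamma$ be even, $q(\gamma)<0$, and $\sigma=-1$. By \ref{up}.1 we may assume that
$\gamma$ has the least rank in its orbit under the elementary reflections. Then
$(\gamma,\varepsilon)\le0$, that is, $\ell(\gamma)\ge0$. By \ref{descent} and \ref{base},
a generic point of $\fM^+(\gamma)$ is $\perp$-indecomposable. Suppose that it is
$W\oplus DW$, and put $\beta=[W]$. By \ref{generic} its tangent space embeds into
$\Ext(W,W)$, while its isometry group contains ${\rm Aut}\,W$. So
$(\ell(\gamma)-q(\gamma))/2\le-q(\beta)$, and
$$0\le2\ell(\gamma)\le2q(\gamma)-4q(\beta)=q(\gamma)-q(\beta-\theta\beta).$$
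But $q\ge0$ on the vectors of rank 0, so the right side is negative. Hence the generic
point is indecomposable.
\end{proof}

\begin{example}
Take one vertex and three legs with $w_j=2$. The root $\beta=(2;1,1,1)$ lies in $\Phi$
and is sign-matched for both signs. It is symplectic. So in the orthogonal case
$\overline\beta=2\beta$, and there is a unique $\perp$-indecomposable triple of
Lagrangian planes in $\kk^4$, although the parity rule of \cite{sh} would not produce
this dimension. Also $\beta=\alpha+\theta\alpha$ for eight roots $\alpha$ of rank 1.
So in dimension $\beta$ there are four orthogonal and five symplectic
$\perp$-indecomposable objects. The latter number agrees with the table in \cite{mwz}.
\end{example}

\begin{remark}
An imaginary root need not give an infinite family. For $m\ge4$ the dimension of $m$
isotropic lines in an orthogonal plane is an imaginary root, but there are only $2^{m-1}$
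such tuples up to isometry.
\end{remark}

\end{document}
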